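\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title{Rank Stability and Baumslag-Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two invertible $N\times N$ matrices over any field which satisfy
$YXY^{-1}=X^n$, $|n|\geq 2$, up to an error of rank $\delta N$ can be made to
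satisfy it exactly by changes of rank $O(N/\log(1/\delta))$, and that this
order is optimal. We also prove that the nonsolvable Baumslag-Solitar groups
admit no such correction at any rate. Thus a Baumslag-Solitar group that is not
virtually abelian is stable in the rank metric exactly when it is solvable. The
correction is obtained by treating $X$ as a torsion sheaf on the multiplicative
group and $Y$ as an approximate isomorphism onto its direct image under the
$n$th power map.
\end{abstract}

\maketitle

\section{Introduction}
Fix a field $k$ and an integer $n$ with $|n|\geq 2$, and consider the equation
\begin{equation}\label{equation}
YXY^{-1}=X^n,\qquad X,Y\in\GL_N(k).
\end{equation}
Its solutions are the representations of $\BS(1,n)$, where
\[
\BS(m,n)=\langle x,y\mid yx^my^{-1}=x^n\rangle,\qquad m,n\neq 0,
\]
denotes the {\em Baumslag-Solitar group}. In a solution, every eigenvalue of
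$X$ is a root of unity. This constraint disappears as soon as one tolerates an
error of rank one: for any $\lambda\in k^\times$ one may take
$X=\operatorname{diag}(\lambda,\lambda^n,\dots,\lambda^{n^{N-1}})$ and let $Y$
be a cyclic permutation matrix. One may still ask whether every approximate
solution is close in rank to an exact one.

\begin{defn}
A finitely presented group $G=\langle x_1,\dots,x_s\mid w_1,\dots,w_t\rangle$ is
{\em rank-stable over $k$} if for every $\epsilon>0$ there is a $\delta>0$ with
the following property. For any $N$ and any $X_1,\dots,X_s\in\GL_N(k)$ with
$\rk(w_j(X_1,\dots,X_s)-1)\leq\delta N$ for all $j$, there is a homomorphism
$\rho:G\to\GL_N(k)$ with $\rk(X_i-\rho(x_i))\leq\epsilon N$ for all $i$.
\end{defn}

If matrices and rank are replaced by permutations and Hamming distance, the
answer for Baumslag-Solitar groups is known. The question was raised by
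Arzhantseva and P\u{a}unescu; the solvable case was settled by Becker, Lubotzky
and Thom, and the last remaining case by Ioana:

\begin{thm}[\cite{AP1,BLT,Io}]
The group $\BS(m,n)$ is stable in permutations if and only if $|m|=1$ or $|n|=1$.
\end{thm}

The groups $\BS(1,n)$ are also stable for the Hilbert-Schmidt norm \cite{LV}.
These positive results rest on invariant random subgroups and on characters,
neither of which is available for matrices over an arbitrary field. Rank
approximations of groups were introduced in \cite{AP2}. Elek and Grabowski
\cite{EG} proved that almost commuting unitary or self-adjoint matrices are
close in rank to commuting matrices, and Bauer, Blachar and Greenfeld \cite{BBG}
developed a general theory of rank stability. Closest to our subject is the
theorem of Bachner \cite{Ba} that linear sofic approximations of an amenable
domain are unique up to conjugacy. It yields {\em weak} stability, which
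concerns only the approximate solutions that are asymptotically faithful on the
group algebra.

The argument that a sofic stable group is residually finite (see
\cite{AP1,EG}) rules out rank stability of $\BS(m,n)$ when $|m|,|n|\geq2$ and
$|m|\neq|n|$. To our knowledge, the families $\BS(1,n)$ and $\BS(n,\pm n)$ with
$|n|\geq2$ had not been decided. We decide both:

\begin{thm}\label{classification}
Let $k$ be any field, and suppose that $|mn|>1$. Then $\BS(m,n)$ is rank-stable
over $k$ if and only if $|m|=1$ or $|n|=1$.
\end{thm}
\noindent
The hypothesis excludes only the two virtually abelian groups $\BS(1,\pm1)$,
which we do not treat. In the solvable case we determine the rate as well.

\begin{thm}\label{rate}
For $|n|\geq 2$ there are constants $C,c>0$, depending only on $n$, such that
the following hold over every field $k$.
\begin{enumerate}
\item If $X,Y\in\GL_N(k)$ satisfy $\rk(YXY^{-1}-X^n)\leq\delta N$ with
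$0<\delta\leq 1/2$, then \eqref{equation} has a solution $(X',Y')$ with
\[
\max\{\rk(X-X'),\rk(Y-Y')\}\leq \frac{CN}{\log(1/\delta)}.
\]
\item For infinitely many $N$ there are $X,Y\in\GL_N(k)$ with
$\rk(YXY^{-1}-X^n)\leq C$ such that every solution $(X',Y')$ satisfies
\[
\max\{\rk(X-X'),\rk(Y-Y')\}\geq \frac{cN}{\log N}.
\]
\end{enumerate}
\end{thm}

The instability of $\BS(n,\pm n)$ is a case of a more general statement, a
rank analog of results of \cite{Io}. We write $F_s$ for the free group of rank
$s$.

\begin{thm}\label{products}
Let $G$ be finitely presented. Suppose that a subgroup $H$ of finite index admits
a surjection onto $F_2\times\Z$ which is nontrivial on the center of $H$. Then
$G$ is not rank-stable over any field.
\end{thm}
\noindent
This also applies to the braid groups on at least three strands: take for $H$
the pure braid group, and forget all but three strands.

\subsection{Techniques and Outline}
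The matrix $X$ defines a torsion module $V$ over $k[x^{\pm1}]$, that is, a
torsion sheaf on the multiplicative group. The matrix $X^n$ defines its direct
image under the $n$th power map, and $Y$ is almost an isomorphism between the
two. In Section \ref{modules} we deduce that the indecomposable summands of
large multiplicity are periodic under direct image. We then split $V$, at a cost
$O(N/\log(1/\delta))$, into a periodic part and a part on which $X$ is almost
torsion-free. It is important that the error in the equation on each part stays
polynomially small in $\delta$, although the cost of splitting does not.

In Section \ref{correction} we correct the two parts. On the periodic part this
comes down to the Krull-Schmidt theorem. The other part is always close to the
permutation representation of $\BS(1,n)$ on some $\Z/q$, because both can be
filled with copies of one tile. The idea of tiling greedily by means of a
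theorem on locally linearly dependent operators is Bachner's \cite{Ba}; see
\cite{EG} for an earlier linear Ornstein-Weiss lemma. What we add is an
interpolation identity which shows that the greedy tiling leaves an
exponentially small remainder. This is what produces the optimal rate.

In Section \ref{optimality} we prove the lower bound. The subgroup
$\langle x\rangle$ is exponentially distorted, so an approximate intertwiner
almost intertwines very many powers of $X$, and this forces a common eigenvalue.
We apply this to a representation with one dimension deleted, a device taken
from Becker and Lubotzky \cite{BL}.

Section \ref{unstable} proves Theorems \ref{products} and \ref{classification}.
From the monotone expanders of Bourgain and Yehudayoff \cite{BY} we build a
dimension expander that almost commutes with a long cycle. Section
\ref{explicit} writes out the extremal matrices over $\C$.

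\section{Approximate Solutions and Torsion Modules}\label{modules}
\subsection{Preliminaries on Pairs}
\begin{notation}
Except in Section \ref{unstable}, we fix $n$ and put $a=|n|\geq2$. Constants
implied by $O(\cdot)$ depend only on $n$. We let $R=k[x^{\pm1}]$, and
$\sigma:R\to R$ is the $k$-algebra map with $\sigma(x)=x^n$.
\end{notation}

A {\em pair} is a finite-dimensional vector space $V$ with operators
$X,Y\in\GL(V)$. Its {\em defect} is $\df(V)=\rk(YX-X^nY)$, and a pair of defect
zero is a {\em representation}. We regard $V$ as an $R$-module through $X$. For
two pairs, let $\dist(V,V')$ be the least $\rho$ for which there is a linear map
$T:V\to V'$ with
\[
\dim\ker T,\quad \dim\operatorname{coker}T,\quad \rk(X'T-TX),\quad \rk(Y'T-TY)
\]
all at most $\rho$. Such a $T$ intertwines any group word of length $\ell$ up to
rank $\ell\rho$. Clearly $\dist$ satisfies the triangle inequality and is
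subadditive in direct sums.

\begin{lemma}\label{basics}
\mbox{}
\begin{enumerate}
\item $\dist(V',V)\leq3\dist(V,V')$, and $\df(V')\leq\df(V)+O(\dist(V,V'))$.
\item A subspace $V_1\subset V$ of codimension $b$ carries a pair with
$\dist(V,V_1)\leq2b$. If $V_1$ is $X$-invariant, we may take $X_1=X|_{V_1}$.
\item If $W$ is a representation with $\dim W\leq\dim V$, then there is a
representation $(X',Y')$ on $V$ with $\rk(X-X'),\rk(Y-Y')\leq3\dist(V,W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $T$ as above, choose $T':V'\to V$ of the same rank with $1-T'T$ and
$1-TT'$ of rank at most $\rho$. The first claim follows from
\[
XT'-T'X'=(1-T'T)XT'+T'(TX-X'T)T'+T'X'(TT'-1)
\]
and the same identity for $Y$. The second follows by intertwining the words $yx$
and $x^ny$.

(2) Let $T$ be a projection onto $V_1$. The operators $TX|_{V_1}$ and
$TY|_{V_1}$ have corank at most $b$, so changes of rank at most $b$ make them
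invertible.

(3) Add a trivial summand to $W$ to make the dimensions equal. Then change $T$ by
rank at most $\rho$ to an isomorphism, and transport the representation to $V$.
\end{proof}

We will often use that, for operators $X_1,X_2$ and a nonzero polynomial $g$,
\begin{equation}\label{poly}
\rk\big(g(X_1)-g(X_2)\big)\leq\deg g\cdot\rk(X_1-X_2).
\end{equation}
Indeed, $g(X_1)-g(X_2)$ vanishes on the common kernel of the operators
$(X_1-X_2)X_1^i$ with $0\leq i<\deg g$.

\subsection{Periodic Modules}
For an $R$-module $M$, let $\sigma_*M$ denote the same vector space with $x$
acting as $x^n$. By a {\em type} we mean an isomorphism class of
finite-dimensional indecomposable $R$-modules. A type has the form $R/(\pi^j)$
with $\pi\neq x$ a monic irreducible polynomial, called its {\em prime}. It is
{\em periodic} if $\sigma_*^\ell M\cong M$ for some $\ell\geq1$; in that case
every $\sigma_*^jM$ is again a periodic type. We write $c_V(M)$ for the
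multiplicity of $M$ as a summand of $V$.

\begin{lemma}\label{periodic}
Let $V$ be a pair of dimension $N$ and defect $r$, and let $M$ be a type of
dimension at most $s$.
\begin{enumerate}
\item $|c_V(M)-c_{\sigma_*V}(M)|\leq4r\dim M$.
\item If $\sigma_*^\ell M\not\cong M$ for $1\leq\ell\leq L$, then
$c_V(M)\leq N/L+4Ls^2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $M=R/(\pi^j)$ and $\kappa_i=\dim\ker\pi(X)^i$, then
$c_V(M)\deg\pi=2\kappa_j-\kappa_{j-1}-\kappa_{j+1}$. Applying \eqref{poly} to
$YXY^{-1}$ and $X^n$ bounds the difference by $4jr$.

(2) Let $\Sigma_i$ be the set of types occurring in $\sigma_*^jM$ for some
$0\leq j\leq i$, and define $\Sigma_i'$ in the same way with $1\leq j\leq i$.
Since $\sigma_*$ preserves dimension, the hypothesis says that
$M\notin\Sigma'_L$. Put $\mu_V(\Sigma)=\sum_{M'\in\Sigma}c_V(M')\dim M'$. Then
$\mu_{\sigma_*V}(\Sigma'_{i+1})\geq\mu_V(\Sigma_i)$. For $i<L$, the squares of
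the dimensions of the types in $\Sigma'_{i+1}$ sum to at most $Ls^2$. Hence (1)
gives
\[
\mu_V(\Sigma_{i+1})\geq c_V(M)+\mu_V(\Sigma'_{i+1})\geq
c_V(M)+\mu_V(\Sigma_i)-4Ls^2r.
\]
Sum over $0\leq i<L$ and use $\mu_V(\Sigma_L)\leq N$.
\end{proof}

Call a polynomial $p$ with $p(0)\neq0$ {\em invariant} if $\sigma$ induces an
automorphism of $R/(p)$. We allow $p=1$.

\begin{lemma}\label{choose p}
Let $s$ be a sufficiently large integer, and let $V$ be a pair of dimension
$N>0$ and defect $r\leq N/s^{100}$. There is an invariant polynomial $p$ of
degree at most $2s^7$ such that $K=\ker p(X)$ and $I=\im p(X)$ satisfy:
\begin{enumerate}
\item $\dim(K\cap I)=O(N/\log s)$.
\item $\dim\ker\big(g(X)|_I\big)\leq 2Ns^{-1/2}\deg g$ for every nonzero
polynomial $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decompose $V$ into indecomposable modules, which we call {\em blocks}, and let
$\nu(u)$ be the number of blocks of dimension greater than $u$. The sum of
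$u\nu(u)$ over $u=1,2,4,\dots$ is at most $2N$. We may therefore choose $u$ with
\[
s^{1/2}\leq u\leq s,\qquad u\nu(u)=O(N/\log s).
\]

Call a type {\em heavy} if its dimension is at most $s$ and its multiplicity in
$V$ is at least $N/s^3$. There are at most $s^3$ heavy types. By Lemma
\ref{periodic}(2) with $L=2s^3$, each is periodic of period at most $2s^3$. Let
$\cP$ be the set of primes of all types in the $\sigma_*$-orbits of heavy types,
so that $|\cP|\leq2s^6$. Let $\cS$ be the set of all periodic types of dimension
at most $u$ whose primes lie in $\cP$, and let $p$, with $p(0)\neq0$, generate
$\bigcap_{M\in\cS}\Ann M$. Each primary factor of $p$ has degree at most $u$, so
$\deg p\leq2s^7$.

We have $\Ann\sigma_*M=\sigma^{-1}(\Ann M)$. In particular the prime of
$\sigma_*M$ depends only on the prime of $M$, and so $\sigma_*$ permutes $\cS$.
It follows that $\sigma^{-1}(pR)=pR$. Thus $\sigma$ induces an injective
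endomorphism of the finite-dimensional algebra $R/(p)$, and $p$ is invariant.

A block $M$ contributes to $K\cap I$ only if its prime divides $p$ and
$pM\neq0$, and it contributes at most $u$. The blocks of dimension greater than
$u$ therefore contribute at most $u\nu(u)$. Any other contributing block has its
prime in $\cP$ but is not in $\cS$, so it is not periodic. There are at most
$2s^7$ such types, and each has multiplicity at most $2N/s^{10}$ by Lemma
\ref{periodic}(2) with $L=s^{10}$. Together they contribute at most $4N/s^2$.
This proves (1).

The module $I$ is the direct sum of the cyclic modules $pM$. If $M$ has prime
$\pi$, the kernel of $g$ on $pM$ has dimension at most the degree of the
$\pi$-primary factor of $g$. The blocks of dimension greater than $u$ thus
contribute at most $(N/u)\deg g$ to the kernel. The other blocks with $pM\neq0$
are not heavy, so there are at most $s\cdot N/s^3$ of them with any given prime.
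They contribute at most $(N/s^2)\deg g$. This proves (2).
\end{proof}

\subsection{Splitting Off the Periodic Part}
\begin{prop}\label{split}
In the situation of Lemma \ref{choose p}, there are pairs $V'$ and $V''$ of
defect $O(s^7r)$ such that $p$ annihilates $V'$, the $R$-module $V''$ embeds in
$I$, and
\[
\dim V'+\dim V''\leq N,\qquad \dist(V,V'\oplus V'')=O(N/\log s).
\]
\end{prop}
\begin{proof}
Put $r_1=r\deg p$. By \eqref{poly}, $\rk(Yp(X)-p(X^n)Y)\leq r_1$. Since $p$
divides $\sigma(p)$ in $R$, we have $\im p(X^n)\subset I$ and
$K\subset\ker p(X^n)$, and the latter inclusion has codimension at most $r_1$.
Consequently
\[
\dim(I+YI)/I\leq r_1,\qquad \dim(K+YK)/K\leq2r_1.
\]

Choose a vector space decomposition $V=V_0\oplus V_1\oplus V_2\oplus V_3$ with
$K=V_0\oplus V_1$ and $I=V_0\oplus V_2$. Seven matrix blocks of an operator must
vanish for it to preserve $K$ and $I$, and each of these blocks of $Y$ has rank
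at most $2r_1$. Replace them by zero. The result is block triangular of corank
$O(r_1)$. The corank of an operator does not increase on passing to an invariant
subspace or a quotient, so each diagonal block has corank $O(r_1)$. Correcting
the diagonal blocks, we obtain an invertible $Y_1$ preserving $K$ and $I$, with
$\rk(Y-Y_1)=O(r_1)$.

Now $X$ and $Y_1$ induce pairs on
\[
V'=K/(K\cap I),\qquad V''=I/(K\cap I),
\]
of defect at most $r+O(r_1)$. Multiplication by $p$ embeds the module $V''$ in
$I$. Finally, $\dim V_3=\dim V_0$ because $\dim K+\dim I=N$. The projection
$V\to V_1\oplus V_2\cong V'\oplus V''$ intertwines $X$ and $Y_1$ on $K+I$, which
has codimension $\dim V_0$. Hence $\dist(V,V'\oplus V'')=O(\dim V_0+r_1)$.
\end{proof}

\section{Correction and Tiling}\label{correction}
In this section we find representations near the two pairs produced by
Proposition \ref{split}, and we deduce part (1) of Theorem \ref{rate}.

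\subsection{The Periodic Part}
\begin{prop}\label{torsion part}
Let $V$ be a pair of defect $r$ annihilated by an invariant polynomial $p$ of
degree $e$. There is a representation $W$ with $\dim W\leq\dim V$ and
$\dist(V,W)=O(e^9r)$.
\end{prop}
\begin{proof}
We may assume $e\geq1$. At most $e$ types are annihilated by $p$, each has
dimension at most $e$, and $\sigma_*$ permutes them. We first observe:
\begin{itemize}
\item[($*$)] A submodule $U$ of codimension $b$ in a finite-dimensional
$R/(p)$-module $E$ contains a direct summand of $E$ of codimension at most
$e^2b$.
\end{itemize}
Indeed, write $E=\bigoplus_MM\otimes_kE_M$ and let $1_M$ generate $M$. The
subspace $E'_M=\{w\in E_M:1_M\otimes w\in U\}$ has codimension at most $b$, and
$\bigoplus_MM\otimes E'_M$ is the required summand.

By Lemma \ref{periodic}(1), $|c_V(\sigma_*M)-c_V(M)|\leq4er$. We can therefore
make the multiplicities constant along $\sigma_*$-orbits by discarding a summand
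of dimension at most $4e^4r$. By Lemma \ref{basics}, at the cost of a distance
$O(e^4r)$ we may assume that $V\cong\sigma_*V$ as modules and that $V$ has defect
$r'=O(e^4r)$.

The set $U$ of vectors $v$ with $Yg(X)v=g(X^n)Yv$ for all $g\in R$ is a
submodule. The condition depends only on $g$ modulo $p$, so $U$ contains the
common kernel of $(YX-X^nY)X^i$, $0\leq i<e$, and has codimension at most $er'$.
By ($*$), $U$ contains a summand $U_1$ of $V$ of codimension at most $e^3r'$. The
map $Y:U_1\to\sigma_*V$ is an injective homomorphism. By ($*$) again, its image
contains a summand $U_2$ of $\sigma_*V$ of codimension at most $e^5r'$.

Then $U_2$ is a summand of $YU_1$, so $Y^{-1}U_2$ is a summand of $U_1$ and
hence of $V$. By the Krull-Schmidt theorem, the complements of $Y^{-1}U_2$ in $V$
and of $U_2$ in $\sigma_*V$ are isomorphic. So the restriction of $Y$ to
$Y^{-1}U_2$ extends to an isomorphism $Y':V\to\sigma_*V$. The pair $(X,Y')$ is a
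representation, and $\rk(Y-Y')\leq e^5r'$.
\end{proof}

\subsection{The Almost Torsion-Free Part}
We need a standard fact about locally linearly dependent operators
\cite{Am,BS,MS}, whose short proof we include.

\begin{lemma}\label{lld}
Let $F\times V\to Q$ be a bilinear map of finite-dimensional vector spaces.
Suppose every $v\in V$ is annihilated by some nonzero $f\in F$. Then
$\dim fV<\dim F$ for some nonzero $f\in F$.
\end{lemma}
\begin{proof}
If $k$ is finite and the conclusion fails, the kernels of the nonzero $f$ contain
at most $(|F|-1)|V|/|F|$ vectors altogether, so they do not cover $V$.

If $k$ is infinite, choose $v$ with $\dim Fv$ maximal, a basis
$f_1v,\dots,f_dv$ of $Fv$, and $f\neq0$ with $fv=0$. Then $d<\dim F$. If
$fw\notin Fv$ for some $w$, the vectors $f_1(v+\tau w),\dots,f_d(v+\tau w),fw$ are
independent for $\tau=0$, hence for some $\tau\neq0$. As $f(v+\tau w)=\tau fw$,
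this contradicts maximality. So $fV\subset Fv$.
\end{proof}

For $q\geq1$ prime to $n$, let $P_q$ be the representation on $R/(x^q-1)$ in
which $X$ is multiplication by $x$ and $Y$ is induced by $\sigma$.

\begin{prop}\label{free part}
Let $h\geq2$ and $N\geq a^{4h}$ be integers, and put $\eta=a^{-4h}$. Let $V$ be a
pair with $0<\dim V\leq N$ such that
\begin{equation}\label{free}
\df(V)\leq\eta N,\qquad \dim\ker g(X)\leq\eta N\deg g
\end{equation}
for all nonzero polynomials $g$. Then $\dist(V,P_q)=O(N/h)$ for some
$q\leq\dim V$ prime to $n$.
\end{prop}
\begin{proof}
Put $D=a^{2h}$. Define the {\em tile} $\Lambda$ to be the pair with basis
$e_{j,i}$, where $0\leq j<h$ and $0\leq i<D$, and operators
\[
Xe_{j,i}=e_{j,\;i+n^j\bmod D},\qquad Ye_{j,i}=e_{j-1\bmod h,\;i}.
\]
We will show that $\dist(\Lambda^{\oplus t},V)=O(N/h)$ for some $t\geq0$.

This suffices. Indeed, choose $q\geq1$ with $q\equiv1\bmod a$ and
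$\dim V-a<q\leq\dim V$. The module $P_q$ is cyclic and $\eta N\geq1$, so $P_q$
also satisfies \eqref{free}. Hence $\dist(\Lambda^{\oplus t'},P_q)=O(N/h)$ for
some $t'$. Comparing dimensions gives $|t-t'|\dim\Lambda=O(N/h)$, and the
proposition follows from the triangle inequality and Lemma \ref{basics}(1).

\smallskip\noindent{\em Placing the tiles.}\;
Write $Z=Y^{-1}$ and $r=\df(V)$. We have $\rk(X^iZ-ZX^{in})\leq|i|r$ for all
$i\in\Z$, and by iteration
\begin{equation}\label{commute}
\rk(X^iZ^j-Z^jX^{in^j})\leq|i|a^jr\qquad(j\geq0).
\end{equation}
Choose $v_1,\dots,v_t\in V$, with $t$ maximal, such that the $thD$ vectors
$Z^jX^iv_\ell$, for $0\leq j<h$ and $0\leq i<D$, are linearly independent. They
define an injection $\Theta:\Lambda^{\oplus t}\to V$. Let $U$ be its image.

The map $Y\Theta-\Theta Y$ vanishes on the basis vectors with $j\neq0$, so it has
rank at most $tD\leq N/h$. For each $j$, all but $a^j$ values of $i$ satisfy
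$0\leq i+n^j<D$. On the corresponding basis vectors, $X\Theta-\Theta X$ takes
values in the image of $XZ^j-Z^jX^{n^j}$. Therefore
\begin{equation}\label{boundary}
\dim(U+XU)/U\leq\rk(X\Theta-\Theta X)\leq a^h(t+r).
\end{equation}
Since $t\leq N/(hD)$ and $r\leq\eta N$, this is also $O(N/h)$.

\smallskip\noindent{\em Bounding the remainder.}\;
Let $F$ be the $hD$-dimensional space of formal expressions
$f=\sum_{j<h}z^jg_j(x)$, where the $g_j$ are polynomials of degree less than $D$.
Write $\hat f=\sum_jZ^jg_j(X)$. By maximality of $t$, for each $v\in V$ there is
a nonzero $f\in F$ with $\hat fv\in U$. Lemma \ref{lld}, with $Q=V/U$, gives one
nonzero $f$ and a subspace $U_0$ with
\[
\im\hat f\subset U+U_0,\qquad\dim U_0<hD.
\]
Choose $j_0$ with $g_{j_0}\neq0$. Define $b_i,\Delta\in R$ by
\[
\prod_{j\neq j_0}(\xi-x^{n^j})=\sum_{i=0}^{h-1}b_i\xi^i,\qquad
\Delta=\prod_{j\neq j_0}(x^{n^{j_0}}-x^{n^j}),
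\]
where $j$ ranges over $0,\dots,h-1$. The integers $n^j$ are distinct, so $\Delta$
is a unit times a nonzero polynomial of degree at most $ha^h$. By
\eqref{commute}, the operator
\[
A=\sum_{i=0}^{h-1}X^i\,\hat f\,b_i(X)
\]
differs by rank at most $h^2a^hr$ from
\[
\sum_jZ^jg_j(X)\sum_iX^{in^j}b_i(X)=Z^{j_0}g_{j_0}(X)\Delta(X).
\]
So \eqref{free} gives
\[
\rk A\geq\dim V-\eta N(D+ha^h)-h^2a^hr.
\]
On the other hand, $\im A\subset\sum_{i<h}X^i(U+U_0)$, and \eqref{boundary} gives
\[
\rk A\leq\dim U+ha^h(t+r)+h^2D.
\]
Using $t\leq N/(hD)$, $r\leq\eta N$ and $1\leq\eta N$, we conclude that
\[
\dim V/U\leq a^{-h}N+O(h^2a^{2h}\eta N)=O(N/h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}(1)]
Let $V$ be the given pair and $r$ its defect. We may assume that $r\geq1$. By
enlarging $C$, we may also assume that $s=\lfloor\delta^{-1/100}\rfloor$ is large
in terms of $n$. Then $N\geq s^{100}r\geq s^{100}$. Let $V'$ and $V''$ be as in
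Proposition \ref{split}.

By Proposition \ref{torsion part}, $V'$ is at distance $O(s^{70}r)=O(N/s^{30})$
from a representation of no larger dimension. Let $h$ be the largest integer with
$a^{-4h}\geq2s^{-1/2}$, so that $1/h=O(1/\log s)$. The pair $V''$ satisfies
\eqref{free}, by Lemma \ref{choose p}(2) and the bound $\df(V'')=O(s^7r)$. By
Proposition \ref{free part}, it is at distance $O(N/\log s)$ from a
representation of no larger dimension; if $V''=0$ this is trivial.

Thus $V$ is at distance $O(N/\log(1/\delta))$ from a representation of dimension
at most $N$. Lemma \ref{basics}(3) completes the proof.
\end{proof}

\section{Distortion and the Lower Bound}\label{optimality}
We now show that two representations at distance much less than $N/\log N$ must
share an eigenvalue of $X$.

The subspaces of a vector space carry the metric
$d(U,\Gamma)=\dim U+\dim\Gamma-2\dim(U\cap\Gamma)$. A subspace that stays close
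to itself under a whole group is close to an invariant subspace \cite{Wa,KP}. We
need a version that involves only polynomially many powers of one operator. Its
proof is a submodularity argument of the usual Harder-Narasimhan kind.

\begin{lemma}\label{invariant subspace}
Let $\dim E=e$, $g\in\GL(E)$ and $L=(e+1)^2$. Suppose that a subspace
$\Gamma\subset E$ satisfies $d(\Gamma,g^j\Gamma)\leq b$ for $0\leq j<L$. Then
there is a $g$-invariant subspace $U$ with $d(U,\Gamma)\leq4b$.
\end{lemma}
\begin{proof}
For real $\tau$, put
\[
f_\tau(U)=\tau\dim U+\frac1L\sum_{j=0}^{L-1}d(U,g^j\Gamma),\qquad
\psi(\tau)=\min_Uf_\tau(U).
\]
Dimension is modular and $U\mapsto\dim(U\cap g^j\Gamma)$ is supermodular, so
\begin{equation}\label{submodular}
f_\tau(U+U')+f_\tau(U\cap U')\leq f_\tau(U)+f_\tau(U').
\end{equation}
The function $\psi$ is concave and piecewise linear, with slopes in
$\{0,\dots,e\}$, so it has at most $e$ break points. Put $\gamma=1/(2e+2)$. There
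is then a $\tau$ with $|\tau|\leq1/2$ such that $\psi$ is linear on
$[\tau-\gamma,\tau+\gamma]$, say of slope $u$. The inequalities
$f_{\tau\pm\gamma}(U')\geq\psi(\tau)\pm\gamma u$ give
\begin{equation}\label{gap}
f_\tau(U')\geq\psi(\tau)+\gamma\,|\dim U'-u|
\end{equation}
for every subspace $U'$.

Let $U$ minimize $f_\tau$, so that $\dim U=u$. The sums defining $f_\tau(U)$ and
$f_\tau(gU)$ differ in one term, whence
$f_\tau(gU)\leq\psi(\tau)+e/L<\psi(\tau)+2\gamma$. If $gU\neq U$, neither $U+gU$
nor $U\cap gU$ has dimension $u$, and \eqref{gap} contradicts
\eqref{submodular}. Thus $gU=U$. Finally, $f_\tau(U)\leq f_\tau(\Gamma)$ and the
triangle inequality give
\[
d(U,\Gamma)-b\leq b+\tfrac12|\dim U-\dim\Gamma|\leq b+\tfrac12d(U,\Gamma).\qedhere
\]
\end{proof}

\begin{prop}\label{spectral}
Let $W$ and $W'$ be representations of dimension at most $N$, where $N\geq2$. If
$X$ and $X'$ have no common eigenvalue in $\bar k$, then
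$\dim W=O(\dist(W,W')\log N)$.
\end{prop}
\begin{proof}
Let $T:W\to W'$ realize $\rho=\dist(W,W')$. Apply the identity
$x^{nj+i}=yx^jy^{-1}x^i$ repeatedly, with $|i|<a$. This writes each $x^j$ with
$0\leq j<(2N+1)^2$ as a word of length $O(\log N)$. For these $j$ we therefore
have $\rk(X'^jT-TX^j)=O(\rho\log N)$.

Let $\Gamma\subset W\oplus W'$ be the graph of $T$, and let $g=X\oplus X'$. Then
$d(\Gamma,g^j\Gamma)=2\rk(X'^jT-TX^j)$. Lemma \ref{invariant subspace} gives a
$g$-invariant $U$ with $d(U,\Gamma)=O(\rho\log N)$. Since $X$ and $X'$ have
coprime characteristic polynomials, $U=U_1\oplus U_2$ with $U_1\subset W$ and
$U_2\subset W'$.

The space $U\cap\Gamma$ projects injectively to $U_1$, so
$\dim U_2\leq\dim U-\dim(U\cap\Gamma)$. Its projection has codimension
$\dim\Gamma-\dim(U\cap\Gamma)$ in $W$, and $T$ maps that projection into $U_2$.
Hence $\dim W-\rho\leq\rk T\leq d(U,\Gamma)$.
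\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}(2)]
Let $\ell$ be a prime different from the characteristic and not dividing $n$. Let
$\Omega\subset\bar k$ be the orbit of a primitive $\ell$th root of unity under
Galois conjugation and the $n$th power map. Write $|\Omega|=N+1$. This number is
at least the order of $n$ modulo $\ell$, so it tends to infinity with $\ell$.

The polynomial $p=\prod_{\mu\in\Omega}(x-\mu)$ lies in $k[x]$ and is invariant,
so $x$ and $\sigma$ make $W=R/(p)$ into a representation. By Lemma \ref{basics},
a hyperplane $V\subset W$ carries a pair with $\dist(W,V)\leq2$ and
$\df(V)=O(1)$.

Let $W'$ be any representation of dimension $N$. The set of eigenvalues of $X'$
is closed under Galois conjugation and under $n$th powers. It is too small to
contain $\Omega$, so it is disjoint from $\Omega$. By Proposition \ref{spectral},
$N=O\big((\dist(V,W')+2)\log N\big)$. For large $N$ this is the required bound.
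\end{proof}

\section{The Nonsolvable Baumslag-Solitar Groups}\label{unstable}
In this section we use the sequential form of stability. An {\em asymptotic
representation} of $G$ is a sequence of maps $\phi_\ell:G\to\GL(V_\ell)$ such
that
\[
\rk\big(\phi_\ell(gg')-\phi_\ell(g)\phi_\ell(g')\big)=o(\dim V_\ell)
\]
for all $g,g'\in G$. If $G$ is rank-stable, there are then homomorphisms
$\rho_\ell:G\to\GL(V_\ell)$ with $\rk(\rho_\ell(g)-\phi_\ell(g))=o(\dim V_\ell)$
for each $g$. We drop the index $\ell$ from the notation.

\subsection{Expanders That Almost Commute with a Cycle}
Write $[b]=\{0,\dots,b-1\}$. We use the following theorem of Bourgain and
Yehudayoff.

\begin{thm}[\cite{BY}]
There are constants $c_0>0$ and $d_0$ such that, for all sufficiently large $b$,
there are $d_0$ strictly increasing partial maps $\psi$ from $[b]$ to $[b]$ with
$|\bigcup_\psi\psi(J)|\geq(1+c_0)|J|$ for every $J\subset[b]$ with $|J|\leq b/2$.
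\end{thm}

We add the inverses of these maps to the family. Since
$|\psi(J)\setminus J|=|\psi^{-1}(J^c)\setminus J^c|$, the enlarged family
satisfies
\begin{equation}\label{expansion}
\sum_\psi|\psi(J)\setminus J|\geq c_0\min\{|J|,\,b-|J|\}
\qquad\text{for all }J\subset[b].
\end{equation}

\begin{prop}\label{expander}
There is an integer $s\geq2$ with the following property. Let $\ell$ be large,
let $N=\ell(\ell+1)$, and let $S$ be the cyclic shift on $k^N$. There are
$B_1,\dots,B_s\in\GL_N(k)$ with $\rk(B_iS-SB_i)\leq2(\ell+1)$ such that every
subspace $U\subset\bar k^N$ satisfies
\[
\sum_{i=1}^s\dim(U+B_iU)/U\geq\frac{c_0}{3}\min\{\dim U,\,N-\dim U\}.
\]
\end{prop}
\begin{proof}
We use both of the factorizations $(b,b')=(\ell,\ell+1)$ and $(\ell+1,\ell)$ of
$N$. For each, identify $k^N$ with $k^{b'}\otimes k^b$ by
$e_{bq+i}=e_q\otimes e_i$. Then $S$ agrees, outside $b'$ basis vectors, with the
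cyclic shift of the second factor. So every operator $B\otimes1$ commutes with
$S$ up to rank $2b'$.

Each of the $2d_0$ partial maps $\psi$ of $[b']$ defines an operator $A_\psi$ on
$k^{b'}$, which sends $e_q$ to $e_{\psi(q)}$, or to $0$ where $\psi$ is
undefined. Every square matrix of size at least two is a sum of two invertible
matrices \cite{Ze}; write $A_\psi=B+B'$ in this way. The $B_i$ are all the
resulting operators $B\otimes1$ and $B'\otimes1$, so $s=8d_0$.

To prove the inequality we pass to leading indices, as in \cite{DS}. Let
$J\subset[N]$ be the set of largest indices in the supports of the nonzero
vectors of $U$, so that $|J|=\dim U$. The operator $A_\psi\otimes1$ comes from
the strictly increasing partial map $\Psi(bq+i)=b\psi(q)+i$. Hence the leading
indices of $U+(A_\psi\otimes1)U$ include $J\cup\Psi(J)$. If $\beta$ denotes the
left side of the desired inequality, it follows that
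$\sum_\Psi|\Psi(J)\setminus J|\leq\beta$.

Apply \eqref{expansion} in each residue class modulo $b$. We find that $J$
differs in at most $\beta/c_0$ elements from a union $J_1$ of classes modulo
$\ell$, and likewise from a union $J_2$ of classes modulo $\ell+1$. Let
$\alpha_i=|J_i|/N$. By the Chinese remainder theorem,
\[
2\beta/c_0\geq|J_1\triangle J_2|
=N\big(\alpha_1(1-\alpha_2)+\alpha_2(1-\alpha_1)\big)
\geq N\min\{\alpha_1,1-\alpha_1\}.
\]
Therefore $\min\{|J|,N-|J|\}\leq3\beta/c_0$.
\end{proof}

\subsection{Instability}
\begin{proof}[Proof of Theorem \ref{products}]
Choose a central element $z\in H$ with nontrivial image. That image is central,
so it is $(1,j)$ for some $j\neq0$. The group $F_2$ contains $F_s$ with finite
index. Replacing $H$ by the preimage of $F_s\times\Z$, we may assume that $H$
surjects onto $F_s\times\Z$.

Let $V=k^N$ be as in Proposition \ref{expander}, and let $\ell\to\infty$. The maps
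$(w,i)\mapsto w(B_1,\dots,B_s)S^i$ pull back to an asymptotic representation
$\phi$ of $H$, with $\phi(z)=S^j$. Induce $\phi$ to $G$ by the usual formula,
using fixed coset representatives that include $1$. This gives an asymptotic
representation of $G$ on $W=V^{\oplus[G:H]}$ whose restriction to $H$ has $\phi$
as a direct summand. Let $T:W\to V$ be the projection. If $G$ were rank-stable,
there would be representations $\rho$ of $G$ on $W$ with
\begin{equation}\label{intertwine}
\rk\big(T\rho(g)-\phi(g)T\big)=o(N)\qquad\text{for each }g\in H.
\end{equation}

Extend scalars to $\bar k$, and list the eigenvalues $\mu_1,\mu_2,\dots$ of
$\rho(z)$ with multiplicity. The subspaces
\[
W_i=\ker\big((\rho(z)-\mu_1)\cdots(\rho(z)-\mu_i)\big)
\]
increase from $W_0=0$ to $W$. They are $H$-invariant because $z$ is central, and
$(\rho(z)-\mu_i)W_i\subset W_{i-1}$. Put $U_i=TW_i$. By \eqref{intertwine}, the
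operator $S^j-\mu_i$ maps $U_i$ into the sum of $U_{i-1}$ and a subspace of
dimension $o(N)$ that does not depend on $i$. The kernel of $S^j-\mu_i$ has
dimension at most $|j|$. Hence $\dim U_i-\dim U_{i-1}=o(N)$, uniformly in $i$.

The $U_i$ increase from $0$ to $V$, so one of them, say $U$, has dimension
$N/2+o(N)$. Each $B_i$ is the value of $\phi$ at a fixed element of $H$, and $U$
is the image of an $H$-invariant subspace. So \eqref{intertwine} gives
$\dim(U+B_iU)/U=o(N)$ for all $i$, contradicting Proposition \ref{expander}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
We have $\BS(m,n)\cong\BS(n,m)\cong\BS(-m,-n)$, and rank stability does not depend
on the finite presentation. So Theorem \ref{rate}(1) covers the cases $|m|=1$ and
$|n|=1$. Let $G=\BS(m,n)$ with $|m|,|n|\geq2$.

Suppose that $|m|=|n|$. Then $\langle x^n\rangle$ is an infinite cyclic normal
subgroup with quotient $(\Z/n)*\Z$. This quotient has a nonabelian free subgroup
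of finite index that acts trivially on $\langle x^n\rangle$. Its preimage is a
central extension of a free group, hence a product $F_s\times\Z$ with $s\geq2$.
Theorem \ref{products} applies.

For $|m|\neq|n|$ we recall the known argument. The group $G$ is residually
solvable \cite{Kr}, hence sofic. The permutation matrices of a sofic
approximation form an asymptotic representation $\phi$ over $k$ with
$\rk(\phi(g)-1)\geq(1/2-o(1))\dim V$ for each $g\neq1$. If $G$ were rank-stable,
its finite-dimensional representations would separate points, and $G$ would be
residually finite by Malcev's theorem. But $G$ is not residually finite
\cite{Me}.
\end{proof}

\section{Explicit Extremal Matrices over $\C$}\label{explicit}
We finish by returning to the matrices of the introduction. Over $\C$ they attain
the bound of Theorem \ref{rate} in every large dimension, with an error of rank
exactly one.

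Let $N\geq2$, let $\lambda$ be a root of unity of order $|n^{N+1}-1|$, and put
$\lambda_j=\lambda^{n^j}$. We have $0<|n^j-1|<|n^{N+1}-1|$ for $1\leq j\leq N$, so
$\lambda_0,\dots,\lambda_N$ form a cycle of length $N+1$ under the $n$th power
map. Define a pair $V=\C^N$ by
\[
Xe_j=\lambda_je_j,\qquad Y^{-1}e_j=e_{j+1\bmod N}\qquad(0\leq j<N).
\]
Then
\[
YXY^{-1}-X^n=\operatorname{diag}(0,\dots,0,\lambda_0-\lambda_N).
\]
The same formulas with indices modulo $N+1$ define a representation $W$, and
deleting the last coordinate shows that $\dist(W,V)\leq2$. No representation of
dimension $N$ has any $\lambda_j$ as an eigenvalue, since it would then have all
$N+1$ of them. By Proposition \ref{spectral}, for large $N$ any correction of
$(X,Y)$ has rank at least a constant times $N/\log N$.

Let $\epsilon(\delta)$ be the supremum of the normalized rank distance to the set
of solutions, over all complex pairs of normalized defect at most $\delta$.
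Taking $N=\lceil1/\delta\rceil$ above and using Theorem \ref{rate}(1), we obtain
\[
\epsilon(\delta)\asymp\frac1{\log(1/\delta)}\qquad\text{as }\delta\to0.
\]

\end{document}
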